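\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of Katsura's lifting theorem]
{A short proof of Katsura's lifting theorem for actions on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

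\keywords{Kirchberg algebra; finite group action; $K$-theory;
Fredholm index; permutation module.}
\subjclass[2020]{Primary 46L55; Secondary 46L80, 20C10}

\begin{abstract}
Katsura showed that, for a finite group with cyclic Sylow subgroups,
all actions on the $K$-theory of a Kirchberg algebra come from actions
on the algebra. We give a short proof. A presentation of a module by
permutation modules is realized as the index map of an algebra of shift
operators, and an inductive limit makes this algebra simple and purely
infinite. The existence of the presentations is also proved, by a
one-page induction.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof of a theorem of Katsura about finite
group actions on Kirchberg algebras. Throughout, a Kirchberg algebra is
a separable nuclear $C^*$-algebra which is simple, purely infinite and
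in the UCT class.

The classification of Kirchberg and Phillips \cite{Ki,Ph} shows that
each automorphism of the invariant $K_*(\cA)$ of a Kirchberg algebra
$\cA$ is induced by an automorphism of $\cA$. It gives no control over
the relations among these lifts, and so it leaves the following question.

\medskip
\noindent
{\bfseries Lifting Problem.}
Given an action of a group $\Gamma$ on $K_*(\cA)$, is there an action
of $\Gamma$ on $\cA$ which induces it?
\medskip

Benson, Kumjian and Phillips \cite{BKP} found such lifts when $\Gamma$
has order two and $\cA$ is unital with $[1_\cA]=0$. Spielberg \cite{Sp}
treated groups of prime order and all $\cA$. Both results are contained
in Katsura's theorem \cite[Theorem~3.5]{Ka1}, which we reprove in full.

\medskip
\noindent
{\bfseries Theorem} (Theorem~\ref{Thm:Main}){\bfseries .}
If $\Gamma$ is finite and has cyclic Sylow subgroups, then the answer
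is yes for every Kirchberg algebra $\cA$, unital or not.
\medskip

Cyclic groups give the following consequence, also from \cite{Ka1}.

\medskip
\noindent
{\bfseries Corollary} (Corollary~\ref{Cor:Main}){\bfseries .}
An automorphism of $K_*(\cA)$ of order $n\leq\infty$ is induced by an
automorphism of $\cA$ of order $n$.
\medskip

Katsura's proof occupies two papers. In \cite{Ka2} he shows that modules
over these groups have presentations by permutation modules. In
\cite{Ka1} he adjusts the matrices of such presentations and attaches
to them an algebra $\cO_{A,B}$ given by generators and relations. He
then analyses its core, proves pure infiniteness, and computes its
$K$-theory through a version of Pimsner's $KK$-equivalence.

Our proof has three ingredients. The first is a short construction of
the presentations (Theorem~\ref{Thm:pres}), which uses no group
cohomology. The second is an algebra $\cT_d$ of shift operators whose
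index map is the matrix $d$ of a given presentation
(Proposition~\ref{Prop:T}). No condition on the entries of $d$ is
needed, and the $K$-theory is read off from the index of the shift. The
third is an inductive limit which turns an algebra with a finite group
action into a Kirchberg algebra with the same $K$-groups as modules
(Proposition~\ref{Prop:sharp}). All three are proved here, and no
result of \cite{Ka1} or \cite{Ka2} is assumed. Apart from textbook
facts, we quote only the classification theorem, which is also used in
\cite{Ka1}, and the $\cO_2$-embedding theorem, which is a step in the
proof of classification. What we give up is Katsura's description of
the actions by generators and relations.

Section~\ref{Sec:Pre} fixes notation and states the facts we use.
Section~\ref{Sec:Con} describes the two constructions, and
Section~\ref{Sec:Main} deduces the main theorem from the three
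ingredients. Section~\ref{Sec:Rel} records what we have borrowed from
earlier work. The ingredients are proved in Sections~\ref{Sec:Mod},
\ref{Sec:K} and~\ref{Sec:pi}, which are independent of each other.

\section{Preliminaries}\label{Sec:Pre}

\subsection{Notation}
The letter $\Gamma$ denotes a finite group. All modules and all
$\Gamma$-sets are countable. A {\em $\Gamma$-algebra} is a
$C^*$-algebra with an action of $\Gamma$; its $K$-groups are
$\Gamma$-modules. Tensor products of $C^*$-algebras are minimal, and we
write $\cK=K(\ell^2(\N))$. For a set $X$, the standard bases of the free
abelian group $\Z[X]$ and of $\ell^2(X)$ are both written
$\{\delta_x\}_{x\in X}$.

\subsection{Permutation presentations}
A {\em permutation module} is a $\Gamma$-module isomorphic to $\Z[X]$
for a $\Gamma$-set $X$. A direct summand of a permutation module is
called {\em permutation projective}.

\begin{definition}
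A {\em permutation presentation} of a $\Gamma$-module $M$ is an exact
sequence of $\Gamma$-modules
\begin{equation}\label{eq:pres}
0\longrightarrow \Z[X]\overset{d}{\longrightarrow}\Z[Y]
\overset{\pi}{\longrightarrow} M\longrightarrow 0,
\end{equation}
where $X$ and $Y$ are non-empty $\Gamma$-sets.
\end{definition}

Unlike \cite{Ka1,Ka2}, we do not ask that $X=Y$. The next theorem is
proved in Section~\ref{Sec:Mod}. It is the only place where Sylow
subgroups play a role.

\begin{theorem}\label{Thm:pres}
Suppose that $\Gamma$ has cyclic Sylow subgroups. Then every
$\Gamma$-module $M$ has a permutation presentation \eqref{eq:pres} in
which each fixed element of $M$ equals $\pi(\delta_y)$ for some fixed
point $y\in Y$.
\end{theorem}

\subsection{Kirchberg algebras}
Let $\cN$ be the class of separable nuclear $C^*$-algebras in the UCT
class. It contains the separable commutative $C^*$-algebras and the
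Cuntz algebra $\cO_2$. It is closed under stable isomorphism,
suspension, extensions and countable inductive limits
\cite[Section~2.4]{R}.

A unital $C^*$-algebra other than $\C$ is simple and purely infinite
exactly when every non-zero positive element $a$ satisfies $z^*az=1$
for some $z$. Matrix algebras over $\cO_2$ have this property, and
$K_0(\cO_2)=K_1(\cO_2)=0$. A Kirchberg algebra is either unital or
stable. Its stabilization and its non-zero corners are Kirchberg
algebras, and the corner inclusions induce isomorphisms of $K$-groups.
For these facts see \cite[Chapter~4]{R}.

The invariant $K_*(\cA)$ of a Kirchberg algebra consists of $K_0(\cA)$
and $K_1(\cA)$, together with the element $[1_\cA]$ if $\cA$ is unital.
Thus an action of $\Gamma$ on $K_*(\cA)$ is a pair of $\Gamma$-module
structures on the two groups, fixing $[1_\cA]$ in the unital case.

\begin{theorem}[{\cite{Ki,Ph}; see \cite[Theorem~8.4.1]{R}}]\label{Thm:KP}
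Let $\cA'$ and $\cA$ be Kirchberg algebras, both unital or both stable.
Then every isomorphism $K_*(\cA')\to K_*(\cA)$ is induced by an
isomorphism $\cA'\to\cA$.
\end{theorem}

\begin{theorem}[{Kirchberg; see \cite[Theorem~2.8]{KP}}]\label{Thm:O2}
Every unital separable nuclear $C^*$-algebra embeds unitally into $\cO_2$.
\end{theorem}

\section{The $C^*$-algebras $\cT_d$ and $\cB^\sharp$}\label{Sec:Con}

\subsection{The algebra of a presentation}
Take a permutation presentation \eqref{eq:pres}, and write
$d(\delta_x)=\sum_y d_{x,y}\delta_y$. Then
$d_{\gamma x,\gamma y}=d_{x,y}$, and for each $x$ only finitely many
$d_{x,y}$ are non-zero.

Put $H=\ell^2(X)\otimes\ell^2(\N)$, and let $\Gamma$ act on $H$ by the
unitaries $U_\gamma$ which permute $X$. The algebra
$\ell^\infty(Y,B(H))$ and its ideal $\cI=c_0(Y,K(H))$ are
$\Gamma$-algebras under
\[
\gamma(a)(y)=U_\gamma\, a(\gamma^{-1}y)\,U_\gamma^* .
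\]
For $n\in\Z$, let $V_n\in B(\ell^2(\N))$ be the power of the unilateral
shift or of its adjoint which has Fredholm index $n$; in particular
$V_0=1$. Let $q_x$ be the projection of $\ell^2(X)$ onto $\C\delta_x$.

\begin{definition}
Let $\cT_d\subset\ell^\infty(Y,B(H))$ be the $C^*$-algebra generated by
$\cI$ and the elements $a_x$ for $x\in X$, where
\[
a_x(y)=q_x\otimes(V_{d_{x,y}}-1)\qquad(y\in Y).
\]
\end{definition}

Since $\gamma(a_x)=a_{\gamma x}$, this is a $\Gamma$-algebra. Choose a
non-zero $\Gamma$-fixed vector $\xi\in H$, for instance the sum of an
orbit of basis vectors. For $y\in Y$, let $p_y\in\cI$ be the function
supported at $y$ whose value there is the projection onto $\C\xi$. Then
$\gamma(p_y)=p_{\gamma y}$. We prove the following in
Section~\ref{Sec:K}.

\begin{proposition}\label{Prop:T}
The algebra $\cT_d$ belongs to $\cN$ and has $K_1(\cT_d)=0$. There is
an isomorphism of $\Gamma$-modules $K_0(\cT_d)\cong M$ which sends
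$[p_y]$ to $\pi(\delta_y)$ for every $y\in Y$.
\end{proposition}

\subsection{The inductive limit}
Let $\cB\in\cN$ be a $\Gamma$-algebra, and let $\cB^+$ be obtained by
adjoining a new unit. Represent $\cO_2$ unitally on $\ell^2(\N)$ and put
\[
\cB_0=\cB\otimes\cK+1\otimes\cO_2\subset\cB^+\otimes B(\ell^2(\N)),
\]
with $\Gamma$ acting on the first factor. This algebra has the ideal
$\cB\otimes\cK$ with quotient $\cO_2$, so it belongs to $\cN$.

Let $\cE$ be the matrix algebra $B(\ell^2(\Gamma\amalg\{*\}))$, with
diagonal minimal projections $e_\gamma$ and $e_*$. It is a
$\Gamma$-algebra, where $\Gamma$ acts on itself by left translation and
fixes the point $*$. Define $\cB_{n+1}=\cB_n\otimes\cE$ with the
diagonal action. Every $\cB_n$ is unital, belongs to $\cN$, and contains
a unital copy of $\cO_2$ which $\Gamma$ fixes pointwise. By
Theorem~\ref{Thm:O2} we can choose unital embeddings
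$\iota_n\colon\cB_n\to\cO_2\subset\cB_n$. They are not required to be
equivariant.

\begin{definition}
Let $\cB^\sharp$ be the inductive limit of the unital embeddings
\[
\varphi_n\colon\cB_n\to\cB_{n+1},\qquad
\varphi_n(b)=b\otimes e_*
+\sum_{\gamma\in\Gamma}\iota_n\big(\gamma^{-1}(b)\big)\otimes e_\gamma .
\]
Define an embedding $j\colon\cB\to\cB_0\subset\cB^\sharp$ by
$j(b)=b\otimes q$, where $q\in\cK$ is a projection of rank one.
\end{definition}

An element $\sigma\in\Gamma$ fixes $e_*$ and the range of $\iota_n$,
and sends $e_\gamma$ to $e_{\sigma\gamma}$. Reindexing the sum gives
$\sigma\circ\varphi_n=\varphi_n\circ\sigma$. Hence $\cB^\sharp$ is a
$\Gamma$-algebra and $j$ is equivariant. We prove the following in
Section~\ref{Sec:pi}.

\begin{proposition}\label{Prop:sharp}
The algebra $\cB^\sharp$ is a Kirchberg algebra, and $j$ induces
isomorphisms $K_i(\cB)\cong K_i(\cB^\sharp)$ for $i=0,1$.
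\end{proposition}

\section{The proof of the main theorem}\label{Sec:Main}

\begin{theorem}\label{Thm:Main}
Suppose that the Sylow subgroups of the finite group $\Gamma$ are
cyclic. Then, for every Kirchberg algebra $\cA$, each action of
$\Gamma$ on $K_*(\cA)$ is induced by an action of $\Gamma$ on $\cA$.
\end{theorem}

\begin{proof}
The given action makes $K_i(\cA)$ a countable $\Gamma$-module for
$i=0,1$. Choose a presentation $(X_i,Y_i,d_i,\pi_i)$ of it as in
Theorem~\ref{Thm:pres}, and put
\[
\cB=\cT_{d_0}\oplus C_0(\mathbb{R},\cT_{d_1}),
\]
with $\Gamma$ acting trivially on $\mathbb{R}$.
Proposition~\ref{Prop:T}, Bott periodicity and
Proposition~\ref{Prop:sharp} give isomorphisms of $\Gamma$-modules
\[
\theta_i\colon K_i(\cB^\sharp)\to K_i(\cA)\qquad(i=0,1)
\]
such that $\theta_0([j(p_y)])=\pi_0(\delta_y)$ for $y\in Y_0$.

If $\cA$ is stable, put $\cA'=\cB^\sharp\otimes\cK$ with the trivial
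action on $\cK$. If $\cA$ is unital, choose a fixed point $y\in Y_0$
with $\pi_0(\delta_y)=[1_\cA]$. Then $p=j(p_y)$ is a non-zero fixed
projection, and we put $\cA'=p\cB^\sharp p$.

In both cases $\cA'$ is a Kirchberg algebra with an action $\beta$ of
$\Gamma$, and $(\theta_0,\theta_1)$ gives an equivariant isomorphism
$K_*(\cA')\to K_*(\cA)$. By Theorem~\ref{Thm:KP} it is induced by an
isomorphism $\psi\colon\cA'\to\cA$. The action
$\gamma\mapsto\psi\circ\beta_\gamma\circ\psi^{-1}$ induces the given
action on $K_*(\cA)$.
\end{proof}

\begin{corollary}\label{Cor:Main}
For a Kirchberg algebra $\cA$, an automorphism of $K_*(\cA)$ of order
$n\leq\infty$ is induced by an automorphism of $\cA$ of order $n$.
\end{corollary}

\begin{proof}
Any lift has order at least $n$. Use Theorem~\ref{Thm:KP} if
$n=\infty$, and Theorem~\ref{Thm:Main} with $\Gamma=\Z/n\Z$ otherwise.
\end{proof}

\section{Relations to earlier work}\label{Sec:Rel}

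\subsection{Permutation presentations}
The idea of lifting an action through a permutation presentation is
that of \cite{Sp} and \cite{Ka1}. Theorem~\ref{Thm:pres} is essentially
Katsura's \cite[Theorem~1.4]{Ka2}, and its finitely generated
predecessor is due to Endo and Miyata \cite{EM} and Arnold \cite{Ar}.
We follow these papers in using the map $\Z[M]\to M$, Eilenberg's trick
and the reduction to Sylow subgroups.

The difference lies in the case of a cyclic $p$-group. Katsura notes
that the treatment of modules over cyclotomic integers in \cite{EM}
appears to depend on finite generation, and he replaces it by a longer
cohomological argument \cite[Sections~4 and~5]{Ka2}. In
Lemma~\ref{Lem:cyclic} we return to the cyclotomic integers, as in
\cite{EM} and \cite{CS}, but we use only that submodules of free
modules are projective, which is true in any rank. The last step of
that lemma is the standard fact that free modules over a finite group
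are injective relative to $\Z$; see \cite[Section~7]{MSZ} for a similar
use of it.

\subsection{Mapping cones}
The plan of building a type~I model first and a Kirchberg algebra
afterwards comes from \cite{BKP}, where the model is a mapping cone.
Our $\cT_d$ is a Toeplitz version of that cone. It contains the
projections $p_y$, which $\Gamma$ permutes, and this is what lets us
prescribe the class of the unit.

\subsection{Passing to a Kirchberg algebra}
The algebra $\cB_0$ is a variant of the unitization in
\cite[Proposition~4.1]{BKP}. Without the group, the inductive limit is
Kirchberg's device for making an algebra simple and purely infinite
without changing its $K$-theory \cite[Proposition~8.4.5]{R}. We have
only summed the embedding into $\cO_2$ over $\Gamma$. In \cite{BKP}
this step is done with the Cuntz--Pimsner algebras of Kumjian
\cite{Ku}. By that method, Meyer \cite[Theorem~2.1]{Me} proved a version
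of Proposition~\ref{Prop:sharp} for all second countable locally compact
groups.

\section{Existence of permutation presentations}\label{Sec:Mod}

Here we prove Theorem~\ref{Thm:pres}. Write $P^\infty$ for the direct
sum of countably many copies of a module $P$. If $P=Q\oplus Q'$, then
regrouping the summands gives
\begin{equation}\label{eq:swindle}
Q\oplus P^\infty\cong P^\infty
\end{equation}
(Eilenberg's trick). We also use that a submodule of a free module over
a Dedekind domain is projective, with no restriction on the rank
\cite[Theorem~I.5.4 and Section~VII.3]{CE}. Superscripts which are
subgroups or group elements denote fixed points.

\begin{lemma}\label{Lem:cyclic}
Let $\Gamma$ be a cyclic $p$-group, $P$ a permutation module, and
$\pi\colon P\to M$ a map of $\Gamma$-modules with
$\pi(P^\Lambda)=M^\Lambda$ for all subgroups $\Lambda$ of $\Gamma$.
Then $L=\ker\pi$ is permutation projective.
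\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. For the trivial group, $L$ is a
subgroup of a free abelian group and hence free. Otherwise take
$\tau\in\Gamma$ of order $p$, and put
\[
\bG=\Gamma/\langle\tau\rangle,\qquad
s=1+\tau+\dots+\tau^{p-1},\qquad R=\Z\Gamma/s\Z\Gamma .
\]
As a polynomial in a generator of $\Gamma$, the element $s$ is the
cyclotomic polynomial of order $|\Gamma|$. So $R$ is a ring of
cyclotomic integers, and in particular a Dedekind domain.

The sums over $\tau$-orbits of basis vectors form a basis of $P^\tau$,
so $P^\tau$ is a permutation $\bG$-module. By the induction hypothesis
for $P^\tau\to M^\tau$, the module $L^\tau$ is permutation projective
over $\bG$, and hence over $\Gamma$.

Every non-trivial subgroup of $\Gamma$ contains $\tau$. Thus each
$\Gamma$-orbit in the basis of $P$ is either fixed pointwise by $\tau$
or free. Since $(\Z\Gamma)^\tau=s\Z\Gamma$, it follows that $P/P^\tau$
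is a free $R$-module. Its submodule $L/L^\tau$ is therefore projective
over $R$.

Add to $P$ a summand $(\Z\Gamma)^\infty$ on which $\pi$ vanishes. This
preserves the hypothesis, and it adds the summand $(\Z\Gamma)^\infty$
to $L$ and $R^\infty$ to $L/L^\tau$. By \eqref{eq:swindle} we may
therefore assume that $L/L^\tau$ is free over $R$. Lifting a basis, we
get a free $\Z\Gamma$-module $F$ and a $\Gamma$-map $f\colon F\to L$
which induces an isomorphism $F/sF\cong L/L^\tau$. Then
\begin{equation}\label{eq:key}
0\longrightarrow sF\xrightarrow{\ u\mapsto(u,f(u))\ }F\oplus L^\tau
\xrightarrow{\ (u,l)\mapsto f(u)-l\ }L\longrightarrow0
\end{equation}
is exact. The middle term is permutation projective, so it suffices to
show that \eqref{eq:key} splits.

Apply the right exact functor $Q\mapsto Q_\tau=Q/(1-\tau)Q$. We have
$sF\cap(1-\tau)F=0$, because $s$ acts as $p$ on the first group and as
$0$ on the second. So we obtain an exact sequence of $\bG$-modules
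\begin{equation}\label{eq:key2}
0\longrightarrow sF\longrightarrow F_\tau\oplus L^\tau
\longrightarrow L_\tau\longrightarrow0 .
\end{equation}
The map $L_\tau\to P_\tau$ is injective. Indeed, suppose $u\in P$ and
$(1-\tau)u\in L$. Then $\pi(u)\in M^\tau$, so $\pi(u)=\pi(v)$ for some
$v\in P^\tau$, and
\[
(1-\tau)u=(1-\tau)(u-v)\in(1-\tau)L .
\]
The group $P_\tau$ is free abelian on the $\tau$-orbits of basis
vectors, so $L_\tau$ is free abelian too. Hence the inclusion in
\eqref{eq:key2} has an additive left inverse $r$.

Finally, $sF$ is a free $\Z\bG$-module, so
$sF=\bigoplus_{\gamma\in\bG}\gamma W$ for a subgroup $W$. The
projection $e\colon sF\to sF$ onto the summand $W$ satisfies
$\sum_{\gamma\in\bG}\gamma e\gamma^{-1}=\id$. Therefore
$\sum_{\gamma\in\bG}\gamma\, e\,r\,\gamma^{-1}$ is an equivariant left
inverse of the inclusion in \eqref{eq:key2}. Its composition with
$F\oplus L^\tau\to F_\tau\oplus L^\tau$ splits \eqref{eq:key}.
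\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:pres}]
Regard $M$ as a $\Gamma$-set. Define $\pi\colon\Z[M]\to M$ by
$\pi(\delta_m)=m$, and put $L=\ker\pi$. If a subgroup fixes $m$, then
it fixes $\delta_m$. So Lemma~\ref{Lem:cyclic} shows that $L$ is
permutation projective over each Sylow subgroup $\Lambda$. Since
induction preserves permutation modules,
$L_\Lambda'=\Z\Gamma\otimes_{\Z\Lambda}L$ is permutation projective over
$\Gamma$. The composition of the $\Gamma$-maps
\[
L\to L_\Lambda',\quad
l\mapsto\sum_{\gamma\Lambda\in\Gamma/\Lambda}\gamma\otimes\gamma^{-1}l,
\qquad\text{and}\qquad
L_\Lambda'\to L,\quad\gamma\otimes l\mapsto\gamma l,
\]
is multiplication by $[\Gamma:\Lambda]$. These indices have greatest
common divisor $1$, so $\id_L$ factors through
$\bigoplus_\Lambda L_\Lambda'$. Hence $L$ is a direct summand of a
non-zero permutation module $P$. By \eqref{eq:swindle},
\[
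0\longrightarrow L\oplus P^\infty\longrightarrow\Z[M]\oplus P^\infty
\xrightarrow{\ (\pi,0)\ }M\longrightarrow0
\]
is a permutation presentation. A fixed element $m\in M$ is the image of
the fixed basis vector $\delta_m$.
\end{proof}

\section{$K$-theory of $\cT_d$}\label{Sec:K}

\begin{proof}[Proof of Proposition~\ref{Prop:T}]
We have $K_1(\cI)=0$, and the rank identifies the $\Gamma$-module
$K_0(\cI)$ with $\Z[Y]$, sending $[p_y]$ to $\delta_y$.

The operator $1+a_x(y)$ is an isometry or a co-isometry of index
$d_{x,y}$, and it equals $1$ for all but finitely many $y$. So $1+a_x$
is a partial isometry whose image $u_x$ in the unitization of
$\cT_d/\cI$ is unitary, and the index map
$\partial\colon K_1(\cT_d/\cI)\to K_0(\cI)$ satisfies
\[
\partial[u_x]=\sum_{y\in Y}d_{x,y}\delta_y=d(\delta_x).
\]
This is non-zero because $d$ is injective. Hence $u_x$ is not an
exponential, and its spectrum is the whole circle $\T$. The normal
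elements $u_x-1$ generate $\cT_d/\cI$, and they are mutually orthogonal
because the $q_x$ are. Thus
\[
\cT_d/\cI\cong\bigoplus_{x\in X}C_0(\T\setminus\{1\}).
\]
It follows that $\cT_d\in\cN$, that $K_0(\cT_d/\cI)=0$, and that
$K_1(\cT_d/\cI)$ is free on the classes $[u_x]$. The six-term sequence
now reads
\[
0\longrightarrow K_1(\cT_d)\longrightarrow\Z[X]
\overset{d}{\longrightarrow}\Z[Y]
\longrightarrow K_0(\cT_d)\longrightarrow0 .
\]
The map $\Z[Y]\to K_0(\cT_d)$ is equivariant, being induced by the
inclusion $\cI\subset\cT_d$. Comparison with \eqref{eq:pres} gives the
result.
\end{proof}

\section{Pure infiniteness of $\cB^\sharp$}\label{Sec:pi}

\begin{proof}[Proof of Proposition~\ref{Prop:sharp}]
The algebra $\cB^\sharp$ is unital and belongs to $\cN$. Since the
$K$-groups of $\cO_2$ vanish, $\cB\to\cB_0$ induces isomorphisms of
$K$-groups. So does each $\varphi_n$, because it is the orthogonal sum
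of the corner embedding $b\mapsto b\otimes e_*$ and maps which factor
through $\cO_2$. By continuity of $K$-theory, so does $j$.

Let $a\in\cB^\sharp$ be positive of norm one. Choose $n$ and a positive
element $c\in\cB_n$ of norm one with $\|a-c\|<1/2$. Then $b=c-1/2$
satisfies $b\leq a$, and its positive part $b_+$ is non-zero. Put
\[
h=\iota_n(b_+)\otimes e_1\in\cO_2\otimes\cE\subset\cB_{n+1},
\]
where $1$ is the identity of $\Gamma$. In the limit $b$ is identified
with $\varphi_n(b)$, so
\[
hah\geq h\varphi_n(b)h=\iota_n(b_+bb_+)\otimes e_1=h^3\neq0 .
\]
The unital subalgebra $\cO_2\otimes\cE$ is simple and purely infinite,
so it contains an element $w$ with $w^*h^3w=1$. Then $t=w^*hahw\geq1$
is invertible, and $z=hwt^{-1/2}$ satisfies $z^*az=1$. Hence
$\cB^\sharp$ is simple and purely infinite.
\end{proof}

\end{document}
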